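\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Open Question}

\DeclareMathOperator{\Div}{Div}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal sets of $d$-ary questions, up to a linear factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of questions for the Twenty Questions game on $n$ elements is optimal if for every distribution it supports a strategy as good as the Huffman code. Filmus and Mehalel showed that for $n=\beta 2^m$ the smallest optimal set has size $2^{-G(\beta)n\pm o(n)}$, where $G$ is the value of an infinite-dimensional optimization problem.

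We determine this size up to a factor $O(n)$, for all $n$, and we do the same for $d$-ary questions for every fixed $d$. If the set of questions may be chosen at random, our estimate is tight up to a constant factor. For $d=2$ it is in closed form, and its polynomial part changes from $1$ to $\sqrt n$ at $\beta=1+1/\sqrt2$. These results answer the four open questions of Filmus and Mehalel.
\end{abstract}

\section{Introduction}

In the distributional Twenty Questions game, a secret element of $X_n=\{x_1,\dots,x_n\}$ is drawn from a distribution $\mu$. Alice knows $\mu$, and wants to find the secret with as few Yes/No questions as possible on average. Huffman's algorithm~\cite{Huffman} gives her an optimal strategy, but puts no restriction on the questions. A set of questions is \emph{optimal} if for every $\mu$, some optimal strategy asks only questions from the set. Let $q(n)$ be the least size of an optimal set.

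Dagan, Filmus, Gabizon and Moran~\cite{DFGM} proved that $q(n)\le 1.25^{n+o(n)}$, with a matching lower bound for $n=1.25\cdot 2^m$. Filmus and Mehalel~\cite[Theorem~1.1]{FM} then proved that
\[
 q(n)=2^{-G(\beta)n\pm o(n)}\qquad\text{for } n=\beta 2^m,\ \beta\in[1,2).
\]
Their function $G$ is an infimum of maxima over infinite sequences. They knew its value only at $\beta=1.25$, and their error term comes from a limiting argument, with no rate. This leaves the following problem.

\begin{mdframed}
What is the order of magnitude of $q(n)$, including the factor hidden in $2^{\pm o(n)}$?
\end{mdframed}

We solve it up to a factor $O(n)$, and we solve its randomized version up to a constant factor. Let $\tilde q(n)$ be the least $M$ for which there is a random set of at most $M$ questions that, for each fixed $\mu$, supports an optimal strategy for $\mu$ with probability at least $1/2$. Clearly $\tilde q(n)\le q(n)$.

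Let $h(p)=-p\ln p-(1-p)\ln(1-p)$ and $\beta_0=1+1/\sqrt2$. Define
\[
 B(\beta)=\begin{cases}
 e^{h(1/(4\beta))}\,2^{-1/(2\beta)} & 1\le\beta\le\beta_0,\\[1ex]
 \dfrac{4(\beta-1)}{2\beta-1}\left(\dfrac{2\beta-1}{4(\beta-1)^2}\right)^{1/(2\beta)} & \beta_0\le\beta\le2,
 \end{cases}
\]
and $\delta(\beta)=\max\{0,\min(\beta-1,\beta_0-\beta)\}$.

\begin{theorem}\label{thm:binary}
For $n=\beta2^m$ with $\beta\in[1,2)$, let $L(n)=B(\beta)^n/(\delta(\beta)+n^{-1/2})$. There are absolute constants $c,C>0$ such that for all large $n$,
\[
 c\,L(n)\le q(n)\le C\,n\,L(n)\qquad\text{and}\qquad c\,L(n)\le\tilde q(n)\le C\,L(n).
\]
\end{theorem}

Thus for fixed $\beta$, the order of $\tilde q(n)$ is $B(\beta)^n$ if $1<\beta<\beta_0$, and $\sqrt n\,B(\beta)^n$ otherwise. The theorem also covers the transitions between these regimes. It identifies $G$ as $-\log_2B$, and it implies that $\liminf q(n)^{1/n}=\sqrt5-1=1.23606\ldots$, where~\cite{FM} had the lower bound $1.236$.

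\paragraph{$d$-ary questions}
Theorem~\ref{thm:binary} is a special case of a formula for questions with $d$ possible answers. Write $q^{(d)}(n)$ and $\tilde q^{(d)}(n)$ for the corresponding quantities, and put $\theta=1-1/d$. Given a real $k>0$, let $W$ be the integer power of $d$ with $\theta W/d<k\le\theta W$, and let $i,j\ge0$ solve
\begin{equation}\label{eq:ij}
 i+j=k,\qquad di+j=\theta W.
\end{equation}
Define $\sigma_k=\sqrt{1+\min(i,j)}$ and
\begin{gather}
 \Pi(k)=\max_{0<x<1}\Bigl[i\ln(1-x^d)+j\ln(1-x)+\frac Wd\ln x\Bigr],\label{eq:Pi}\\
 \psi(k)=n\,h(k/n)+\Pi(k),\qquad \Lambda_d(n)=\sum_{k=1}^n\sigma_k^{d-2}e^{\psi(k)}.\notag
\end{gather}

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are $c,C>0$ such that for all large $n$,
\[
 c\,\Lambda_d(n)\le q^{(d)}(n)\le C\,n\,\Lambda_d(n)\qquad\text{and}\qquad c\,\Lambda_d(n)\le\tilde q^{(d)}(n)\le C\,\Lambda_d(n).
\]
\end{theorem}

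For $d\ge3$, even the exponential rate was open for general $n$. Filmus and Mehalel showed that $q^{(d)}(n)\le\chi_d^{\,n+o(n)}$, where $\chi_d=1+(d-1)/d^{d/(d-1)}$, and that the base $\chi_d$ is right for infinitely many $n$. Their upper bound allows $d$ to grow with $n$, whereas we keep $d$ fixed. Corollary~\ref{cor:dary} gives the rate for all $n$, and sharpens their upper bound to $O(n\chi_d^{\,n})$.

\paragraph{Hitters and successive sampling}
We start from the reduction of Dagan et al., extended to all $d$ in~\cite{FM}. It turns the problem into that of hitting, for every distribution whose probabilities are powers of $1/d$, a question that cuts it into $d$ equally likely parts. Our hard distributions have two probability values and a long tail of negligible mass. The tail is due to Dagan et al., and two probability values were used in~\cite[Section~5.2]{FM} to obtain the constant $1.236$ numerically. In the binary case, one value and a tail give the maximal antichains of Duffus, Sands and Winkler~\cite{DSW}; see~\cite{HPW} for recent work on such antichains.

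The main work is to show that no distribution is harder by more than a constant factor. For this we use \emph{successive sampling}, a classical scheme from statistics~\cite{Rosen}. Give each element $x$ an exponential clock of rate $\mu(x)$. A set $A$ of measure $\theta$ is exactly the set of clocks that have rung by time $\lambda$ with probability
\[
 e^{-\lambda/d}\prod_{x\in A}\bigl(1-e^{-\lambda\mu(x)}\bigr).
\]
The function $w\mapsto\ln(1-e^{-\lambda w})$ is concave. So among sets of size $k$, this probability is largest when the elements of $A$ have two adjacent probability values, and it never exceeds $e^{\Pi(k)}$. This bound does not depend on $\mu$, and it tells us how much weight to give each question. Elements with other probability values make it harder to cut $\mu$ exactly, but they also create a gap in Jensen's inequality. We show that the gap pays for the difficulty.

\paragraph{The remaining factor}
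We do not determine $q(n)$ itself up to a constant factor. The factor $n$ is the price of a union bound. Lowering it would also improve the random-covering bound for a family of hypergraph Tur\'an numbers, as we explain in Section~\ref{sec:open}.

\paragraph{Paper organization}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:formula} collects properties of $\Lambda_d(n)$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:app} we deduce Theorem~\ref{thm:binary} and answer the questions of~\cite{FM}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is fixed and $n$ is large. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Questions and hitters}

A \emph{question} is an ordered partition $Q=(Q_0,\dots,Q_{d-1})$ of $X_n$ into possibly empty parts. Its \emph{type} is $(k_0,\dots,k_{d-1})$, where $k_m=|Q_m|$. We write $A(Q)=X_n\setminus Q_0$, and call $k=|A(Q)|$ the \emph{size} of $Q$.

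A distribution is \emph{$d$-adic} if each of its probabilities is $0$ or of the form $d^{-a}$ for an integer $a\ge1$. A question \emph{divides} $\mu$ if all its parts have measure $1/d$, and $\Div(\mu)$ is the set of such questions. A \emph{hitter} is a set of questions meeting $\Div(\mu)$ for every $d$-adic $\mu$. A \emph{fractional hitter} is a nonnegative weight function $y$ on questions such that $y(\Div(\mu))\ge1$ for every $d$-adic $\mu$.

We use three facts from~\cite{DFGM} and~\cite[Section~6]{FM}.
\begin{enumerate}[(F1)]
\item Pour elements of a $d$-adic distribution, in nonincreasing order of probability, into bins of capacity $1/d$. Then each bin is filled exactly before the next one is opened, since the free capacity is always a multiple of the next probability.
\item The optimal cost of a $d$-adic $\mu$ is its entropy to base $d$. By the chain rule, every optimal strategy for $\mu$ starts with a question in $\Div(\mu)$.
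\item Given any distribution $\pi$ on $X_n$, Huffman's algorithm adds at most $d-2$ dummy elements to the support and builds a full $d$-ary tree. Unless the support is a single point, the leaf depths define a $d$-adic $\mu$ on $X_{n+d-2}$. A strategy that always divides the current conditional distribution of $\mu$ has the same leaf depths, so its restriction to $X_n$ is optimal for $\pi$.
\end{enumerate}

\subsection{Multinomial coefficients}

Let $n_1,\dots,n_r\ge0$ be integers with sum $M\ge1$, where $r\le d$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
 \binom{M}{n_1,\dots,n_r}\asymp\sqrt{\frac{M+1}{\prod_m(n_m+1)}}\;\exp\Bigl(\sum_m n_m\ln\frac M{n_m}\Bigr).
\end{equation}
The Kullback--Leibler divergence is at most the $\chi^2$ divergence. Hence a multinomial vector with $M$ trials and means $\bar n_1,\dots,\bar n_r$ equals $(n_1,\dots,n_r)$ with probability at least
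\begin{equation}\label{eq:local}
 c\,(M+1)^{-(r-1)/2}\exp\Bigl(-\sum_m\frac{(n_m-\bar n_m)^2}{\bar n_m}\Bigr).
\end{equation}
Cells with $n_m=\bar n_m=0$ are left out of the sum.

\section{Properties of $\Lambda_d(n)$}\label{sec:formula}

Call the numbers $\theta d^a$, $a\in\mathbb Z$, \emph{corners}. The function $\sigma_k^2-1$ is $2$-Lipschitz, and it is within constant factors of the distance from $k$ to the nearest corner. Put $\nu=h(\theta)/\theta$.

\begin{lemma}\label{lem:Pi}
The function $\Pi$ is continuous and satisfies $\Pi(dk)=d\,\Pi(k)$. Between consecutive corners it is convex and differentiable, with $-C\le\Pi'\le-c$. Moreover,
\[
 -Ck\le\Pi(k)\le-\nu k-c(\sigma_k^2-1),
\]
and $\Pi(k)=-\nu k$ at every corner.
\end{lemma}

\begin{proof}
Consider~\eqref{eq:Pi} on the closed interval $[\theta W/d,\theta W]$. At both ends one of $i,j$ vanishes, and the maximum is $-\nu k$. This gives continuity. The scaling identity is clear, and the bound $\Pi(k)\ge-Ck$ follows.

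The bracket in~\eqref{eq:Pi} is affine in $k$ and strictly concave in $x$. Its unique maximizer solves
\[
 di\,\frac{x^d}{1-x^d}+j\,\frac{x}{1-x}=\frac Wd .
\]
So $x\in[1/d,d^{-1/d}]$, with $x=d^{-1/d}$ at the left end and $x=1/d$ at the right end. Therefore $\Pi$ is convex and differentiable on the interval, with
\[
 \Pi'(k)=\frac1{d-1}\ln\frac{(1-x)^{d}}{1-x^d}\in[-C,-c].
\]
This expression is strictly decreasing in $x$, so $\Pi$ is not affine on the interval. The convex function $\Pi(k)+\nu k$ thus vanishes at the ends and is negative at the midpoint, where by scaling it equals $-cW$. The upper bound follows from convexity.
\end{proof}

\begin{lemma}\label{lem:central}
There is $\epsilon_0>0$ such that the terms with $k\in I:=[\epsilon_0n,(\frac12-\epsilon_0)n]$ make up a $1-o(1)$ fraction of $\Lambda_d(n)$. On $I$, the function $\psi$ is $C$-Lipschitz. Furthermore, $\Lambda_d(n)\ge e^{cn}$ and $\Lambda_d(n+1)\asymp\Lambda_d(n)$.
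\end{lemma}

\begin{proof}
Since $\Pi(k)\ge-Ck$, taking $k$ to be a small multiple of $n$ gives $\max\psi\ge cn$. For $k\le\epsilon_0n$ we have $\psi(k)\le nh(\epsilon_0)$. For $k\ge(\frac12-2\epsilon_0)n$ we have $\psi'(k)=\ln\frac{n-k}k+\Pi'(k)\le-c$, if $\epsilon_0$ is small. So for small $\epsilon_0$ the terms outside $I$ are exponentially smaller than the largest term. The formula for $\psi'$ gives the Lipschitz bound. Finally, for $k\le n/2$, raising $n$ by one changes $\psi(k)$ by at most $\ln2$.
\end{proof}

\section{Proving the formula}\label{sec:proof}

Theorem~\ref{thm:main} follows from two lemmas.

\begin{lemma}\label{lem:lower}
Every fractional hitter on $X_n$ has total weight at least $c\,\Lambda_d(n)$.
\end{lemma}

By Lemma~\ref{lem:central}, we can fix $\epsilon>0$ such that at most $\Lambda_d(n)$ questions have size at most $\epsilon n$. Call these questions \emph{small}.

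\begin{lemma}\label{lem:upper}
There are a constant $K$ and a nonnegative weight function $y$ on questions, of total weight $O(\Lambda_d(n))$, with the following property. To every $d$-adic $\mu$ that no small question divides, we can assign an integer $s=s(\mu)$ and a family $\cF(\mu)\subseteq\Div(\mu)$ such that:
\begin{enumerate}[(i)]
\item $y(\cF(\mu))\ge c\,e^{s}$;
\item $s\ge\lfloor z/K\rfloor$, where $z$ is the number of elements of probability zero;
\item for each $s$, at most $e^{Cn(s+1)}$ different families occur.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a random set $\cQ$ witnesses $\tilde q^{(d)}(n)$, then by (F2) the function $Q\mapsto2\Pr[Q\in\cQ]$ is a fractional hitter. So Lemma~\ref{lem:lower} gives both lower bounds.

For the upper bounds, (F3) and Lemma~\ref{lem:central} let us replace $n$ by $n+d-2$ and consider only $d$-adic distributions. We always take all small questions. To \emph{sample at rate $p$} means to take each question $Q$ independently with probability $\min(1,p\,y(Q))$. Such a sample has expected size $O(p\Lambda_d(n))$, and it misses a family $\cF$ with probability at most $e^{-p\,y(\cF)}$.

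First sample at rate $C'n$, for a large constant $C'$. By (i) and (iii), some family $\cF(\mu)$ is missed with probability at most
\[
 \sum_{s\ge0}\exp\bigl(Cn(s+1)-cC'ne^s\bigr)<\tfrac12 .
\]
By Markov's inequality there is a hitter of size $O(n\Lambda_d(n))$. This is the standard rounding of a fractional cover, as in~\cite{Lovasz,DFGM}.

For the randomized bound, take independent samples $\cQ_0,\dots,\cQ_{n-1}$, where $\cQ_z$ has rate $C'(z+1)e^{-z/K}$. Their total expected size is $O(\Lambda_d(n))$. Fix $\mu$, and build its tree from the root. At a node whose conditional distribution has $z$ elements of probability zero, use a dividing question that is small or belongs to $\cQ_z$.

The parameter $z$ strictly increases down the tree. So the nodes with parameter $z$ are determined by $\cQ_0,\dots,\cQ_{z-1}$. They have disjoint supports, so there are at most $n/(n-z)\le z+1$ of them. By (i) and (ii), the construction fails with probability at most $\sum_z(z+1)e^{-cC'(z+1)}<1/4$. Discarding the samples when their total size exceeds four times its mean adds at most $1/4$ to the failure probability.
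\end{proof}

\subsection{Lower bounding fractional hitters}

For each relevant size $r$ we construct a distribution that is best handled by questions of size close to $r$.

\begin{lemma}\label{lem:hard}
There is a constant $C_0$ for which the following holds. Let $n\equiv1\pmod{d-1}$, and let $r\in I$ be an integer with $\sigma_r\ge C_0$. Then there are a $d$-adic $\mu_r$ and a nonempty set, its \emph{tail}, which lies within one part of every question in $\Div(\mu_r)$. Among the questions of any given type, of size $k$, the fraction that divide $\mu_r$ and have the tail in $Q_0$ is at most
\[
 C\,\sigma_r^{1-d}\exp\bigl(-\psi(r)-c(k-r)^2/\sigma_r^2\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
A fractional hitter restricts to a fractional hitter on any smaller ground set, so we may assume $n\equiv1\pmod{d-1}$. By averaging, we may also assume that it is invariant under permuting the elements and permuting the parts. Then the questions dividing $\mu_r$ with the tail in $Q_0$ have weight at least $1/d$. If $Y_k$ is the total weight of the questions of size $k$, Lemma~\ref{lem:hard} gives
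\[
 \sigma_r^{d-2}e^{\psi(r)}\le C\sum_{k\ge1} Y_k\,\sigma_r^{-1}e^{-c(k-r)^2/\sigma_r^2}.
\]
Sum this over all $r\in I$ with $\sigma_r\ge C_0$. The omitted values of $r\in I$ are within $O(1)$ of a corner, so by Lemma~\ref{lem:central} the left side sums to at least $c\Lambda_d(n)$.

It remains to check that $\sum_r\sigma_r^{-1}e^{-c(k-r)^2/\sigma_r^2}=O(1)$ for each $k$. If $|k-r|\le\sigma_k^2/4$ then $\sigma_r\asymp\sigma_k$, and these terms sum to $O(1)$. Otherwise $\sigma_r^2\le6|k-r|$, and the terms decay exponentially in $|k-r|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $W,i_r,j_r$ be given by~\eqref{eq:ij} for $k=r$. We keep this $W$ throughout the proof, and write $\sigma=\sigma_r$.

\paragraph{Defining $\mu_r$.}
Let $t=r/(n-r)$, so that $c\le t\le1-c$. Choose $\zeta\in(0,1)$ with $j_r\zeta+di_r\zeta^d=tW/d$. The left side lies between $\theta W\zeta^d$ and $\theta W\zeta$, so $\zeta$ exists and $c\le\zeta\le1-c$. Put
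\begin{equation}\label{eq:ab}
 a^*=i_r(1+\zeta^d/t),\qquad b^*=j_r(1+\zeta/t).
\end{equation}
Then $da^*+b^*=W$ and $a^*+b^*\le r(1+\zeta/t)\le(1-c)n$. Let $a=\lfloor a^*\rfloor$ and $b=W-da$. If $C_0$ is large, then
\begin{equation}\label{eq:sizes}
 i_r\asymp a-i_r\asymp a,\qquad j_r\asymp b-j_r\asymp b,\qquad \min(a,b)\asymp\sigma^2,\qquad ab\asymp n\sigma^2 .
\end{equation}

Start with $a$ elements of probability $d/W$ and $b$ elements of probability $1/W$. Repeatedly split a lightest element into $d$ equal ones, until there are $n$ elements. This is possible since $a+b\equiv1\equiv n\pmod{d-1}$. The new elements form the tail, which has total probability $1/W$. All other probabilities are multiples of $1/W$, as is $1/d$. So a dividing question keeps the tail in one part.

\paragraph{Counting dividing questions.}
Consider a dividing question of a given type, with the tail in $Q_0$. For $m\ge1$, the numbers $i_m,j_m$ of elements of probability $d/W,1/W$ in $Q_m$ are determined by $i_m+j_m=k_m$ and $di_m+j_m=W/d$. Their sums $i,j$ satisfy~\eqref{eq:ij}. The fraction that we want is therefore at most
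\begin{equation}\label{eq:two}
 \frac{\binom ai\binom bj}{\binom nk}\cdot\frac{\prod_{m=1}^{d-1}\binom{k_m}{i_m}}{\binom ki}.
\end{equation}

Let $u=\min(i,j)$. The second factor is the probability that $d-1$ independent variables $\mathrm{Bin}(k_m,u/k)$ take prescribed values, given that their sum is $u$. Since $k_m\ge W/d^2\ge k/d^2$ and $u\le k/2$, each of them has point probabilities $O(1/\sigma_k)$. By~\eqref{eq:local}, the sum equals $u$ with probability $\Omega(1/\sigma_k)$. So the second factor is $O(\sigma_k^{2-d})$.

Let $\xi=1+(k-r)^2/\sigma^2$. We have $i=i_r+O(|k-r|)$, and if $|k-r|\ge ca$ then $\xi\ge c a$. So by~\eqref{eq:sizes}, both $1+i$ and $1+a-i$ are at least $ca/\xi$. Likewise $1+j$ and $1+b-j$ are at least $cb/\xi$, and hence $\sigma_k^2\ge c\sigma^2/\xi$. By~\eqref{eq:stirling}, the product~\eqref{eq:two} is at most
\[
 C\xi^{C}\sigma^{1-d}e^{-f(k)},\qquad\text{where } f(k)=nh(k/n)-ah(i/a)-bh(j/b).
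\]
It remains to show that $f(k)\ge\psi(r)-C+c(k-r)^2/\sigma^2$, since the last term absorbs $\xi^C$.

\paragraph{Bounding $f$.}
Regard $f$ as a function of a real $k$, on the interval where $0\le i\le a$ and $0\le j\le b$. For every $x\in(0,1)$, Gibbs' inequality gives
\[
 -ah(i/a)-bh(j/b)\ge i\ln(1-x^d)+j\ln(1-x)+\bigl(d(a-i)+b-j\bigr)\ln x .
\]
Since $d(a-i)+b-j=W/d$, this shows that $f(r)\ge\psi(r)$. Next,
\[
 f'(k)=\ln\frac{n-k}k+\frac1{d-1}\ln\frac{a-i}i-\frac d{d-1}\ln\frac{b-j}j .
\]
At $k=r$ this vanishes if $a,b$ are replaced by $a^*,b^*$. Hence $|f'(r)|\le C/\sigma^2$, by~\eqref{eq:sizes}. Finally,
\[
 f''(k)=\frac1{(d-1)^2}\Bigl(\frac1i+\frac1{a-i}\Bigr)+\frac{d^2}{(d-1)^2}\Bigl(\frac1j+\frac1{b-j}\Bigr)-\Bigl(\frac1k+\frac1{n-k}\Bigr).
\]
As $k\ge j$ and $n-k\ge b-j$, we get $f''\ge c/a+c/b\ge c/\sigma^2$. Taylor's theorem completes the proof.
\end{proof}

\subsection{Constructing the weights}

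The proof of Lemma~\ref{lem:upper} needs a way to use very light elements without spoiling divisibility. A \emph{block} is a set of $K$ elements of equal weight. A \emph{transversal} of disjoint blocks is a set consisting of one element from each block.

\begin{lemma}\label{lem:blocks}
Let $p$ be a power of $d$, and let $M$ be a positive multiple of $p$. Let $S$ be a finite set of elements whose weights are powers of $d$ not exceeding $p$, with total weight at least $2K(M+p)$. Then $S$ contains disjoint blocks whose transversals have weight exactly $M$.
\end{lemma}

\begin{proof}
Suppose that $n_p$ elements have weight $p$. If $\lfloor n_p/K\rfloor\ge M/p$, we are done. Otherwise form $g=\lfloor n_p/K\rfloor$ blocks from them, and put $M'=M-gp>0$. The elements lighter than $p$ have total weight at least
\[
 2K(M+p)-K(g+1)p\ \ge\ 2KM'+Kp\ \ge\ 2K(M'+p/d).
\]
So we can continue with these elements, with $M'$ and with $p/d$. The remaining weight stays positive and $S$ is finite, so the process ends in success.
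\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For a question $Q$ of size $k\ge1$, let $\Delta=\max_{1\le m,m'\le d-1}|k_m-k_{m'}|$, and define
\[
 y(Q)=e^{\psi(k)}\Bigl(1+\frac{\Delta}{\sigma_k}\Bigr)^{-d}\Big/\binom n{k_0,\dots,k_{d-1}} .
\]
The question of size $0$ gets weight $0$. For given $k$, there are $O((1+\rho)^{d-2})$ types with $\Delta\le\rho$. So the questions of size $k$ have total weight $O(\sigma_k^{d-2}e^{\psi(k)})$, as required.

Fix a $d$-adic $\mu$ that no small question divides. Let $N$ be the power of $d$ with $n\le N<dn$, and give each element the \emph{weight} $w_x=N\mu(x)$. A question divides $\mu$ when all its parts weigh $N/d$.

We will choose a large integer $K$, and then a much larger power $D$ of $d$. The constants $c_1,c_2,C_2,C_3,\eta$ below do not depend on $K$ or $D$. Unnamed constants may depend on them, which is harmless because $K$ and $D$ will depend only on $d$.

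By (F1), every set of at most $\epsilon n$ elements weighs less than $\theta N$. It follows that, with $c_1=\epsilon/(3d)$,
\begin{equation}\label{eq:spread}
 \text{every set of at most $\epsilon n/2$ elements weighs at most }(\theta-c_1)N .
\end{equation}
Indeed, the complement of such a set weighs more than $N/d$, so its $\lfloor\epsilon n/2\rfloor$ heaviest elements weigh at least $c_1N$.

\paragraph{Defining $\cF(\mu)$.}
Call an element \emph{huge} if its weight exceeds $D$, \emph{tiny} if its weight is at most $1/D$, and \emph{moderate} otherwise.

Let the huge elements have total weight $U$. There are at most $U/D\le\epsilon n/8$ of them, so $U\le(\theta-c_1)N$. Pour them into $Q_1,Q_2,\dots$ as in (F1). This leaves free capacity at least $c_1N$ in $Q_{d-1}$.

Let the tiny elements have total weight $V$. Then $V\le n/D\le c_1N/2$. Let $M$ be the largest positive multiple of $D$ with $2K(M+1)\le V$, or $M=0$ if there is none. By Lemma~\ref{lem:blocks}, there are disjoint blocks of tiny elements whose transversals weigh $M$. Add $\lfloor z/K\rfloor$ disjoint blocks of elements of weight zero, and let $s$ be the total number of blocks. Then (ii) holds. Also $s\ge MD$ and $V<2K(M+D+1)$, so for $D\ge2K$ we have
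\begin{equation}\label{eq:V}
 M\le s,\qquad V\le s+O(1).
\end{equation}
Put any one of the $K^s$ transversals in $Q_{d-1}$, and all other tiny elements in $Q_0$.

Let $\Theta_m$ be the capacity now left in $Q_m$, and let $\Theta=\Theta_1+\dots+\Theta_{d-1}$. Then
\[
 \Theta_0=N/d-(V-M)\ge N/(2d),\qquad \Theta=\theta N-U-M>0,
\]
and $\Theta_1,\dots,\Theta_{d-1}$ are nonnegative multiples of $D$. A placement of the moderate elements is \emph{exact} if it puts weight $\Theta_m$ in $Q_m$ for every $m$. Let $\cF(\mu)$ consist of all questions obtained from a transversal and an exact placement. They all divide $\mu$.

This family is determined by $\Theta_1,\dots,\Theta_{d-1}$ and one label per element: the part of a huge element, the weight of a moderate element, or the block (if any) of a tiny element. There are $s+O(1)$ labels, so (iii) holds. It remains to prove (i).

\paragraph{A random placement.}
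Choose $\lambda>0$ such that $\sum w_xe^{-\lambda w_x}=\Theta_0$, the sum being over the moderate elements. Put $\alpha_w=1-e^{-\lambda w}$ and $\gamma_m=\Theta_m/\Theta$. Let $P$ be the distribution that places the moderate elements independently, sending an element of weight $w$ to $Q_0$ with probability $1-\alpha_w$, and to $Q_m$ with probability $\alpha_w\gamma_m$ for $m\ge1$. The expected weight sent to each $Q_m$ is $\Theta_m$.

We claim that
\begin{equation}\label{eq:lambda}
 \epsilon/(4d)\le\lambda\le d .
\end{equation}
The upper bound follows from $N/(2d)\le\Theta_0\le n/(e\lambda)$. For the lower bound, the sum of $\alpha_{w_x}$ over the moderate elements is at most $\lambda N$, while the sum of $\alpha_{w_x}w_x$ is $\Theta$. So some set of at most $\lceil\lambda N\rceil$ moderate elements weighs at least $\Theta$. Together with the huge elements it weighs at least $\theta N-M>(\theta-c_1)N$. By~\eqref{eq:spread}, $\lceil\lambda N\rceil+\epsilon n/8>\epsilon n/2$, which gives the claim.

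\paragraph{Comparing $y$ with $P$.}
Let $Q\in\cF(\mu)$ have size $k$, and write $A=A(Q)$. Let $P(Q)$ be the probability of its placement, and let $k'_m$ be the number of moderate elements in $Q_m$. With $\phi(w)=\ln\alpha_w$, exactness gives
\begin{equation}\label{eq:P}
 \ln P(Q)=\sum_{x\in A\text{ moderate}}\phi(w_x)-\lambda\Theta_0-\sum_{m\ge1}k'_m\ln\frac1{\gamma_m}.
\end{equation}
By~\eqref{eq:stirling},
\begin{equation}\label{eq:y}
\begin{gathered}
 \ln y(Q)=\Pi(k)-\sum_{m\ge1}k_m\ln\frac k{k_m}+J(Q)+O(1),\\
 \text{where } J(Q)=\frac12\ln\frac{\prod_{m\ge0}(k_m+1)}{n+1}-d\ln\Bigl(1+\frac\Delta{\sigma_k}\Bigr).
\end{gathered}
\end{equation}

Let $v$ be the power of $d$ with $v\le\theta N/k<dv$, and let $\ell$ be the affine function that agrees with $\phi$ at $v$ and $dv$. In~\eqref{eq:Pi} we have $W=N/v$; substitute $x=e^{-\lambda v}$. Since $A$ has $i+j$ elements and weight $(di+j)v$, we obtain
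\begin{equation}\label{eq:jensen}
 \Pi(k)\ge i\,\ell(dv)+j\,\ell(v)-\frac{\lambda N}d=\sum_{x\in A}\ell(w_x)-\frac{\lambda N}d .
\end{equation}

Since $\epsilon n<k\le n$, we have $\theta/d\le v\le d/\epsilon$. Together with~\eqref{eq:lambda}, this confines $(v,\lambda)$ to a compact set independent of $K$ and $D$. The function $\ell-\phi$ is strictly convex and vanishes at $v$ and $dv$, and $\ell$ has positive slope. So there are $c_2,C_2>0$ such that, if $D$ is large:
\begin{enumerate}[(a)]
\item $\ell(w)-\phi(w)\ge c_2\max(1,w)$ for every power $w$ of $d$ other than $v$ and $dv$;
\item $\ell(w)\ge c_2w$ for $w>D$;
\item $\ell(w)\ge-C_2$ for $w\ge0$.
\end{enumerate}

Next we compare the sums over $m$ in~\eqref{eq:P} and~\eqref{eq:y}. For every probability vector $\gamma'$ we have $\sum k_m\ln(k/k_m)\le\sum k_m\ln(1/\gamma'_m)$. Also $\sum_{m\ge1}(k_m-k'_m)\le U/D+s$. Let $\eta=\min(1/4,c_2/(16d))$.
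\begin{itemize}
\item If $U\le N/(2d)$, then every $\gamma_m$ is at least $1/(4d)$, and we take $\gamma'=\gamma$.
\item Otherwise we take $\gamma'_m=(1-\eta)\gamma_m+\eta/(d-1)$. This costs at most $2\eta$ for each moderate element, and $2\eta n\le4d\eta U$.
\end{itemize}
In both cases, for large $D$,
\[
 \sum_{m\ge1}k_m\ln\frac k{k_m}-\sum_{m\ge1}k'_m\ln\frac1{\gamma_m}\le4d\eta U+\Bigl(\frac UD+s\Bigr)\ln\frac d\eta\le\frac{c_2}2U+s\ln\frac d\eta .
\]
Moreover, $\lambda(N/d-\Theta_0)\le dV\le ds+O(1)$, by~\eqref{eq:V} and~\eqref{eq:lambda}. Combine these two bounds with \eqref{eq:P}--\eqref{eq:jensen}, using (b) for the huge elements and (c) for the transversal. The result is
\begin{equation}\label{eq:compare}
 \ln\frac{y(Q)}{P(Q)}\ge\Gamma(Q)+\frac{c_2}2U-C_3s+J(Q)-O(1),\qquad
 \Gamma(Q)=\sum_{x\in A\text{ moderate}}(\ell-\phi)(w_x),
\end{equation}
where $C_3=C_2+d+\ln(d/\eta)$. We now fix $K\ge e^{C_3+2}$, and then fix $D$.

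\paragraph{The gain from Jensen's inequality.}
Let $n_w$ be the number of moderate elements of weight $w$. Among all pairs $v_0,dv_0$ of consecutive moderate weights, choose one that carries the most total weight, and call these the \emph{main} weights. Let $E$ be the total weight of the other moderate elements, and put
\[
 \omega=U+E+s .
\]
Let $\cE$ be a set of exact placements, each of which puts at least $\frac12\alpha_wn_w-O(1)$ elements of every moderate weight $w$ in $A$. We have $\alpha_w\max(1,w)\ge cw$, so for these placements (a) gives
\[
 \Gamma(Q)\ge c\sum_{w\ne v,dv}wn_w-O(1)\ge cE-O(1).
\]
The last step uses the choice of the main weights. Summing~\eqref{eq:compare} over $\cE$ and over the $K^s$ transversals, we get
\begin{equation}\label{eq:total}
 \ln y(\cF(\mu))\ge s+c\,\omega+\ln P(\cE)+\min_Q J(Q)-O(1),
\end{equation}
where the minimum is over the questions that we summed.

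\paragraph{Choosing the placements.}
Let $\bar n_{wm}$ be the expected number of elements of weight $w$ that $P$ sends to $Q_m$. Let $w^*$ be a moderate weight with $n_{w^*}$ maximal. There are $O(1)$ moderate weights, and the moderate elements weigh at least $\Theta_0$ in total, so $n_{w^*}\ge cn$.

For $w\ne w^*$ and $m\ge1$, let $n_{wm}$ be $\bar n_{wm}$ rounded down to a multiple of $D/w$. Choose $n_{w^*m}$ so that $Q_m$ receives weight exactly $\Theta_m$. This is an integer, since $D$ divides $\Theta_m$, and it exceeds $\bar n_{w^*m}$ by an amount between $0$ and $O(1)$. The remaining elements go to $Q_0$. Their numbers are nonnegative, because $\bar n_{w^*0}\ge cn$.

All counts are within $O(1)$ of their means. A count exceeds its mean only when that mean is at least $c$; here we use that $\Theta_m\ge D$ whenever $\Theta_m\ne0$. So by~\eqref{eq:local}, the counts at weight $w$ occur with probability at least $c(n_w+1)^{-(d-1)/2}$.

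\medskip\noindent\emph{Case 1: $\omega\ge\sqrt n$.}
Let $\cE$ consist of the placements with these counts. Both $\ln P(\cE)$ and $J(Q)$ are at least $-O(\ln n)$, so~\eqref{eq:total} gives (i).

\medskip\noindent\emph{Case 2: $\omega<\sqrt n$.}
Now the main weights carry all but $O(\sqrt n)$ of the total weight, so $w^*$ is one of them. Let $w'$ be the other, and put $\sigma=\sqrt{1+n_{w'}}$. We have $\gamma_m=1/(d-1)+O(\omega/n)$, so all placement probabilities are at least $c$.

Keep the counts above at the weights that are not main. They occur with probability at least $c(1+\omega)^{-C}$. At weight $w'$, allow $n_{w'm}$ to be any nonnegative multiple of $D/w'$ in $(\bar n_{w'm}-\sigma-D/w',\ \bar n_{w'm}]$, for each $m\ge1$. There are at least $c\sigma^{d-1}$ choices, each of probability at least $c\sigma^{1-d}$ by~\eqref{eq:local}. For each choice, exactness determines the counts at $w^*$. These are integers within $O(\sigma)=O(\sqrt n)$ of their means, so they have probability at least $cn^{-(d-1)/2}$. The resulting set $\cE$ meets the requirement for~\eqref{eq:total}, and
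\begin{equation}\label{eq:PE}
 P(\cE)\ge c\,(1+\omega)^{-C}n^{-(d-1)/2}.
\end{equation}

It remains to bound $J(Q)$. Every part of $Q$ has at least $cn$ elements, and $\Delta=O(\sigma+\omega)$. Suppose that $A$ contains $i'$ elements of weight $dv_0$ and $j'$ elements of weight $v_0$. Then $i',j'\ge c\sigma^2-O(1)$, and the other elements of $A$ have number and weight $O(\omega)$. With $W_0=N/v_0$, it follows that
\[
 \theta W_0-k=(d-1)i'+O(\omega),\qquad k-\theta W_0/d=\theta j'+O(\omega).
\]
So $k$ is at distance at least $c\sigma^2-O(1+\omega)$ from every corner, and hence $\sigma^2=O(\sigma_k^2+\omega)$. Therefore $1+\Delta/\sigma_k=O(1+\omega)$, and
\[
 J(Q)\ge\frac{d-1}2\ln n-O(\ln(2+\omega)).
\]
Together with~\eqref{eq:total} and~\eqref{eq:PE}, this gives $\ln y(\cF(\mu))\ge s+c\,\omega-O(\ln(2+\omega))\ge s-O(1)$, which is (i).
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}\label{sec:app}

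\subsection{Yes/No questions}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
We have to show that $\Lambda_2(n)=\sum_ke^{\psi(k)}\asymp L(n)$. Let $W'$ be a power of two. For $k\in[W'/4,W'/2]$, formula~\eqref{eq:Pi} reads
\[
 \Pi(k)=\max_x\Bigl[k\ln\frac{1-x}{1+x}+\frac{W'}2\ln\bigl(x(1+x)\bigr)\Bigr],
\]
and the maximizer satisfies $k=W'(1-x)(1+2x)/(4x)$. Put $g(k)=1+1/(2x)$. As $k$ crosses the interval, $x$ decreases from $1/\sqrt2$ to $1/2$, and $g$ increases from $\beta_0$ to $2$, with $g'\asymp1/W'$. Moreover,
\[
 e^{\psi'(k)}=\frac{(n-k)(1-x)}{k(1+x)}=1+\frac{W'(1-x)}{k(1+x)}\Bigl(\frac n{W'}-g(k)\Bigr).
\]
So $\psi'(k)$ has the sign of $n/W'-g(k)$. For $\epsilon_0n\le k\le n/2$, it also has the same order of magnitude.

Write $n=\beta W$, where $W=2^m$. Then $\psi$ increases on the intervals with $W'\le W/2$, and decreases on those with $W'\ge2W$. Hence $\psi$ is unimodal, and its maximizer $k^*$ lies in $[W/4,W/2]$.

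Suppose first that $\beta\le\beta_0$. Then $k^*=W/4$ and $\psi(k^*)=nh(1/(4\beta))-(W/2)\ln2=n\ln B(\beta)$. On the intervals to the right and to the left of $k^*$, respectively,
\[
 |\psi'(k)|\asymp\beta_0-\beta+\frac{|k-k^*|}n\qquad\text{and}\qquad|\psi'(k)|\asymp\beta-1+\frac{|k-k^*|}n .
\]
Terms beyond these two intervals are exponentially smaller than $e^{\psi(k^*)}$. Therefore
\[
 \Lambda_2(n)\asymp B(\beta)^n\Bigl(\frac1{\beta_0-\beta+n^{-1/2}}+\frac1{\beta-1+n^{-1/2}}\Bigr)\asymp L(n).
\]

Suppose now that $\beta>\beta_0$. Then $g(k^*)=\beta$, so $x=1/(2\beta-2)$ and $k^*/n=(1-x)/2$. This gives
\begin{equation}\label{eq:Bx}
 \frac{\psi(k^*)}n=\ln\frac2{1+x}+\frac1{2\beta}\ln\bigl(x(1+x)\bigr)=\ln B(\beta).
\end{equation}
On $[W/4,W/2]$ we have $|\psi'(k)|\asymp|k-k^*|/n$, and outside this interval $|\psi'|\ge c$. Therefore $\Lambda_2(n)\asymp\sqrt n\,B(\beta)^n=L(n)$.
\end{proof}

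The next corollary answers Open Questions 1--3 of~\cite{FM}.

\begin{corollary}\label{cor:G}
We have $G=-\log_2B$. In particular $G$ is continuous, and the infimum that defines it in~\cite[Theorem~4.1]{FM} is attained. The minimum of $B$ is $\sqrt5-1$, attained at $\beta=(5+\sqrt5)/4$.
\end{corollary}

\begin{proof}
The identity follows by comparing Theorem~\ref{thm:binary} with~\cite[Theorem~1.1]{FM}, for dyadic rational $\beta$. For these values, and indeed for all real $\beta$, we now read off the minimizing sequence in the notation of~\cite{FM}, with their parameter $b$ equal to $1$. If $\beta\le\beta_0$, take $(1/(2\beta),0,0,\dots)$. If $\beta>\beta_0$, take $(a^*/n,b^*/n,0,\dots)$, where $a^*,b^*$ are given by~\eqref{eq:ab} with $r=k^*$. The payoff in~\cite{FM} is then $-f/(n\ln2)$, and without rounding, $f$ is convex with $f'(r)=0$ and $f(r)\ge\psi(r)$. In both cases the maximal payoff is at most $-\log_2B(\beta)$.

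No sequence does better, for any real $\beta\in[1,2)$. A sequence in~\cite{FM} describes a density $c_l$ of elements of weight $w_l=\beta2^{b-l}$, with $\sum c_lw_l=1$. Choose $\lambda$ so that $\alpha_l=1-e^{-\lambda w_l}$ satisfies $\sum\alpha_lc_lw_l=1/2$, and let $\kappa=\sum\alpha_lc_l$. This $\alpha$ is a legal reply, and its payoff is $-1/\ln 2$ times
\[
 h(\kappa)+\sum_lc_l\alpha_l\ln(1-e^{-\lambda w_l})-\frac\lambda2\ \le\ h(\kappa)+\frac{\Pi(\kappa\beta)}\beta\ \le\ \ln B(\beta).
\]
The first inequality is the chord argument of~\eqref{eq:jensen}. The second is the maximization of $\psi$ above, which did not use that $n$ is an integer. So $G=-\log_2B$ everywhere, and the infimum is attained.

On $[\beta_0,2]$, the middle expression of~\eqref{eq:Bx} is stationary in $x$, so $(\ln B)'=-\ln(x(1+x))/(2\beta^2)$. The minimum on this interval is therefore at $x=(\sqrt5-1)/2$, where $\beta=(5+\sqrt5)/4$ and $B=2/(1+x)=\sqrt5-1$. On $[1,\beta_0]$ the function $\ln B$ is concave in $1/\beta$, so its minimum is at an endpoint, and $B(1)=B(2)$.
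\end{proof}

\subsection{The exponential rate for $d$-ary questions}

Set $\Pi(0)=0$, and define
\[
 B_d(\beta)=\exp\,\max_{0\le\kappa\le1}\Bigl(h(\kappa)+\frac{\Pi(\kappa\beta)}\beta\Bigr),\qquad \beta_d=d^{1/(d-1)}+1-\frac1d .
\]
The following corollary answers Open Question~4 of~\cite{FM}.

\begin{corollary}\label{cor:dary}
The function $B_d$ is continuous, and for $n=\beta d^m$,
\[
 c\,B_d(\beta)^n\le q^{(d)}(n)\le C\,n^{1+d/2}B_d(\beta)^n .
\]
We have $B_d(\beta)\le\chi_d$, with equality exactly when $\beta/\beta_d$ is an integer power of $d$. Furthermore, $q^{(d)}(n)=O(n\chi_d^{\,n})$ for all $n$, and $q^{(d)}(n)=\Omega(\chi_d^{\,n})$ for $n=\lfloor\beta_dd^m\rfloor$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Pi}, $B_d$ is continuous and $\max\psi=n\ln B_d(\beta)$, the maximum being over real $k$. The displayed bounds follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:central} and $1\le\sigma_k\le\sqrt{n+1}$.

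Note that $1+e^{-\nu}=\chi_d$, and put $\kappa^*=e^{-\nu}/\chi_d=\theta/\beta_d$. Pinsker's inequality gives $h(\kappa)-\nu\kappa\le\ln\chi_d-2(\kappa-\kappa^*)^2$, with equality at $\kappa^*$. So by Lemma~\ref{lem:Pi},
\[
 \psi(k)\le n\ln\chi_d-c(\sigma_k^2-1)-2(k-\kappa^*n)^2/n .
\]
Hence $B_d(\beta)\le\chi_d$, with equality exactly when $\kappa^*\beta$ is a corner. There are $O(1)$ corners in $[\kappa^*n/2,n]$, so summing the last bound gives $\Lambda_d(n)=O(\chi_d^{\,n})$. If $n=\lfloor\beta_dd^m\rfloor$, then the corner $k=\theta d^m$ is within $1$ of $\kappa^*n$, and its term alone is $\Omega(\chi_d^{\,n})$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}
Where between $c$ and $Cn$ does the ratio $q(n)/\tilde q(n)$ lie?
\end{question}

\begin{description}
\item[Notes] Let $n=5a$, where $a$ is a power of two. Consider the distributions with $2a-1$ elements of probability $1/(2a)$ and a tail. They show that every optimal set yields a family of $a$-sets, of no larger size, such that every $(2a-1)$-set contains a member. So $q(n)$ is at least the Tur\'an number $T(5a,2a-1,a)$; see~\cite{LP} for background on these numbers. Counting gives $T(5a,2a-1,a)=\Omega(1.25^n)$, and random covering gives $O(n\,1.25^n)$. We know of no better upper bound, and an improvement in the order of our bound on $q(n)$ would provide one.
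\end{description}

\begin{question}
What is the order of $\tilde q^{(d)}(n)$ when $d$ grows with $n$?
\end{question}

\begin{description}
\item[Notes] Our constants depend on $d$. When $d$ is of order $\sqrt n$ or more, rounding the counts $n_{wm}$ can move a constant fraction of all elements, and we expect a different formula.
\end{description}

\begin{thebibliography}{DFGM19}

\bibitem[DFGM19]{DFGM}
Y.~Dagan, Y.~Filmus, A.~Gabizon and S.~Moran.
Twenty (short) questions.
\emph{Combinatorica} 39 (2019), 597--626.
Conference version: Twenty (simple) questions, STOC 2017, arXiv:1611.01655.

\bibitem[DSW90]{DSW}
D.~Duffus, B.~Sands and P.~Winkler.
Maximal chains and antichains in Boolean lattices.
\emph{SIAM J. Discrete Math.} 3 (1990), 197--205.

\bibitem[FM24]{FM}
Y.~Filmus and I.~Mehalel.
Optimal sets of questions for Twenty Questions.
\emph{SIAM J. Discrete Math.} 38 (2024), 412--452.
Numbering follows arXiv:2106.01737.

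\bibitem[HPW26]{HPW}
P.~Horn, A.~Paprzycki and S.~L. Walsh.
Maximal antichains of small LYM weight.
arXiv:2612.22488, 2026.

\bibitem[Huf52]{Huffman}
D.~A. Huffman.
A method for the construction of minimum-redundancy codes.
\emph{Proc. IRE} 40 (1952), 1098--1101.

\bibitem[LP25]{LP}
X.~Liu and O.~Pikhurko.
A note on the minimum size of Tur\'an systems.
arXiv:2501.15457, 2025.

\bibitem[Lov75]{Lovasz}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
\emph{Discrete Math.} 13 (1975), 383--390.

\bibitem[Ros72]{Rosen}
B.~Ros\'en.
Asymptotic theory for successive sampling with varying probabilities without replacement, I.
\emph{Ann. Math. Statist.} 43 (1972), 373--397.

\end{thebibliography}

\end{document}
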